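\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Fast Breadth-First Search with Two Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Hagerup's theorem that
$O(n+m)$ time and $n\log_2 3+O((\log n)^2)$ bits of working memory
suffice for a breadth-first search of a directed or undirected graph
with $n$ vertices and $m$ edges.
The proof shows that the factor $\log_2 3$ can be replaced by
$1+\epsilon$ for every fixed $\epsilon>0$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Computing with Little Memory}

How much memory is needed to explore a graph?
The question is customarily asked for an algorithm that can read but
not change its input, can write but not read its output, and is
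charged only for its remaining memory, the \emph{working memory}.
For deciding whether one vertex can be reached from another in a
directed $n$-vertex graph, Savitch~\cite{Sav70} showed that
$O((\log n)^2)$ bits are enough if time is of no concern.
Barnes, Buss, Ruzzo and Schieber~\cite{BarBRS98} achieved
polynomial time with $n/2^{\Omega(\sqrt{\log n})}$ bits.
Our subject is the other end of the scale, where the running time is
required to be linear.
It turns out that the method of Barnes et al.\ is useful there as well.

\subsection{The Problem of Breadth-First Search}

The input to the \emph{BFS problem} is a graph $G=(V,E)$ with $n$
vertices and $m$ edges, together with an ordering of~$V$.
The task is to produce a spanning forest $T_1,T_2,\ldots$ of $G$ of
the following kind.
The root $s_i$ of $T_i$ is the first vertex in the ordering that lies
in no earlier tree.
The tree $T_i$ spans the vertices that are reachable from $s_i$ and
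lie in no earlier tree, and the depth of each of them is its distance
from~$s_i$ in~$G$.
The trees must be output one after the other, each in an order of
nondecreasing depth, and every vertex is accompanied by its parent
(if any), its depth and the number of its tree.

The textbook solution keeps a queue of vertices and may need
$\Theta(n\log n)$ bits.
Elmasry, Hagerup and Kammer~\cite{ElmHK15} retained its linear running
time with $O(n)$ bits, and Banerjee, Chakraborty and
Raman~\cite{BanCR16} with $2n+o(n)$ bits.
Hagerup and Kammer~\cite{HagK16} came down to $n\log_2 3+o(n)$ bits.
Their algorithm colors each vertex white (undiscovered), gray (active)
or black (finished) and relies on a data structure, a
\emph{choice dictionary}, to store the colors and to find the gray
vertices quickly.

\subsection{Recent Work and Our Contribution}

Hagerup reduced the lower-order term to $O((\log n)^2)$, at first with
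a superlinear running time~\cite{Hag18a} and then with a running time
of $O(n+m)$~\cite{Hag18b}.
The latter result is the theorem that we prove anew.
We know of no later improvement or simplification of it.
The related algorithms of Kammer and Sajenko~\cite{KamS18} and of
Meintrup~\cite{Mei26} belong to different settings: the first
temporarily modifies its input, and the second operates on a special
encoding of a planar or separable graph.

The difficulty faced in~\cite{Hag18b} is that three colors per vertex
use up all of the memory except for $O((\log n)^2)$ bits, so that
everything needed to find the gray vertices must be hidden inside the
colors.
This is accomplished with the nonbinary arrays of Dodis,
P\u{a}tra\c{s}cu and Thorup~\cite{DodPT10}, several representations of
a segment of colors, word-parallel conversions between them, the
in-place chain technique of Katoh and Goto~\cite{KatG17}, and a
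procedure for iterating over a set while it changes.

We need none of these tools, because we store only two colors, white
and black.
This leaves a linear number of bits to be spent freely.
Call the set of vertices of a given depth in a tree a \emph{layer}.
If the current layer is small, we make a copy of it and compute the
next layer from the copy.
If it is too large to be copied, we keep the most recent copy and
compute the next layer by following longer walks from there.
A step of the second kind takes linear time, but there can be only a
constant number of large layers.

The result is an algorithm that runs in $O(n+m)$ time with
$(1+\epsilon)n+O(\log n)$ bits for arbitrary fixed $\epsilon>0$.
Unlike the algorithm of~\cite{Hag18b}, it needs no access to the
inneighbors of a vertex.
The price is a very large constant factor in the time bound.
Section~\ref{sec:tradeoff}, which is not needed for the main theorem,
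reduces that factor, but we make no claim of practicality.

Our contribution consists of:
\begin{itemize}
\item
The observation that recomputing across large layers makes the third
color unnecessary, even in linear time
\item
A crude way of copying a small layer that removes the need to iterate
over a changing set.
\end{itemize}
The other ideas are borrowed.
Storing only selected layers of a BFS, and bridging the gaps between
them by running through sequences of vertex classes
(Lemma~\ref{lem:walks}), are both due to Barnes et al.~\cite{BarBRS98}.
Lemma~\ref{lem:set} is a rudimentary choice dictionary, weaker than
those of~\cite{BanCR16,HagK16}.
We prove both lemmas, so the argument depends on no outside result.

\section{Preliminaries}

The model is that of~\cite{Hag18b}, a word RAM with words of at least
$\log_2 n$ bits and the usual constant-time arithmetic, shift and
Boolean operations.
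Thus we can treat the working memory as a string of bits in which a
field of $O(\log n)$ bits is read or written in constant time.

We take $V=\{1,\ldots,n\}$, where $n\ge 2$ is known, and regard an
undirected edge as two opposite directed edges.
We assume that we can step through $V$ in the given order in $O(n)$
time and through the edges leaving a vertex $u$ in $O(1+\deg(u))$
time, where $\deg(u)$ is their number.
A \emph{walk} may repeat vertices, and its \emph{length} is its number
of edges.

\section{The Representation of the Layers}
\label{sec:rep}

Each vertex is white or black, and the colors are kept in a plain
vector of $n$ bits.
Fix an integer $k\ge 2$ and let $N=\lceil n/k\rceil$.
Imagine the vertices written row by row into a table with $N$ rows and
$k$ columns, the last row possibly being incomplete.
We call the rows \emph{groups} and the columns $C_1,\ldots,C_k$
\emph{classes}.

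\subsection{Groups and Snapshots}

\begin{lemma}
\label{lem:set}
After an initialization in $O(n)$ time, an initially empty set $X$ of
groups can be maintained in $3N+O(\sqrt n\log n)$ bits so that
inserting a group, emptying $X$ and determining $|X|$ take constant
amortized time.
The set can be enumerated in $O(1+|X|)$ time, in an order that stays
the same as long as $X$ is not updated.
\end{lemma}

\begin{proof}
Let $b=\lceil(\log_2 n)/2\rceil$.
Store $|X|$, the characteristic vector of $X$ cut into
$\lceil N/b\rceil$ blocks of $b$ bits, and a stack of the indices of
the nonzero blocks.
An index fits in $2b$ bits, so this takes $3N+O(\log n)$ bits.
Also tabulate the position of the first~1 in every nonzero $b$-bit
string, which takes $O(b2^b)=O(\sqrt n\log n)$ time and bits.

To insert a new group, push the index of its block if that block is
zero, set its bit and increment $|X|$.
To empty $X$, reset $|X|$, pop all indices and zero their blocks; the
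insertions pay for this.
To enumerate $X$, go through the stack and, in a copy of each block
listed there, repeatedly look up and erase the first~1.
\end{proof}

The \emph{snapshot} of a set $X$ of groups is the set $A$ of those
vertices in the groups of $X$ that are black at the moment when the
snapshot is taken.
We keep one snapshot at a time.
To take it, we copy $X$ to a second instance $Y$ of the structure of
Lemma~\ref{lem:set}, emptied beforehand.
Then we enumerate $Y$ and write the colors of the vertices in its
groups, one after the other, to a string $Z$ of at most $k|X|$ bits.
Later, however $X$ and the colors may have changed, we can list $A$ by
enumerating $Y$ again while reading~$Z$.
For nonempty $X$, taking the snapshot and listing it both need time
proportional to the number of vertices in the groups concerned.

\subsection{Walks from a Snapshot}

For $t\ge 1$, let $E_t(A)$ be the set of last edges of the walks of
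length $t$ that start in~$A$.
In particular, $E_1(A)$ is the set of edges that leave a vertex of
$A$, and we enumerate it simply by listing~$A$.
For larger $t$ we use the method of Barnes et al.

\begin{lemma}
\label{lem:walks}
Given a snapshot $A$ and an integer $t\ge 2$, we can enumerate
$E_t(A)$, possibly with repetitions, in $O(tk^{t-1}(n+m))$ time with
$2N+O(t\log k+\log n)$ additional bits and without inspecting the
current colors.
\end{lemma}

\begin{proof}
For each sequence $(j_1,\ldots,j_{t-1})\in\{1,\ldots,k\}^{t-1}$ in
turn, let $P_0=A$, compute
\[
P_i=\{v\in C_{j_i}: (u,v)\in E\text{ for some }u\in P_{i-1}\}
\qquad\text{for }i=1,\ldots,t-1,
\]
and report all edges that leave a vertex of $P_{t-1}$.
These are precisely the last edges of the walks $v_0,\ldots,v_t$ with
$v_0\in A$ and $v_i\in C_{j_i}$ for $i=1,\ldots,t-1$, and every walk of
length $t$ from $A$ has this form for some sequence.
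For $i\ge 1$ the set $P_i$ lies within one class and is stored as a
vector of $N$ bits.
It is obtained from $P_{i-1}$ in $O(n+m)$ time, after which $P_{i-1}$
is not needed for this sequence, so two such vectors suffice.
\end{proof}

\section{BFS Algorithms}
\label{sec:algorithms}

\subsection{The Basic Algorithm}
\label{sec:basic}

The algorithm maintains a set $X$ of groups according to
Lemma~\ref{lem:set}.
To \emph{visit} a vertex is to color it black, insert its group in~$X$
and output it.
Its depth is the current value of~$d$, and its tree number is the
number of roots visited so far.

\begin{tabbing}
\quad\=\quad\=\quad\=\quad\=\quad\=\quad\=\kill
\>Make every vertex white; $X:=\emptyset$;\\
\>\textbf{for each} $s\in V$, in the given order, \textbf{do}\\
\>\>\textbf{if} $s$ is white \textbf{then}\\
\>\>\>$d:=0$; visit $s$ as a root;\\
\>\>\>\textbf{while} $X\ne\emptyset$ \textbf{do}\\
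\>\>\>\>\textbf{if} $|X|\le\lceil n/k^2\rceil$ \textbf{then}
  $\{\,A:=$ the snapshot of $X$; $t:=1\,\}$
  \textbf{else} $t:=t+1$;\\
\>\>\>\>$X:=\emptyset$; $d:=d+1$;\\
\>\>\>\>\textbf{for each} $(u,v)\in E_t(A)$ \textbf{do}\\
\>\>\>\>\>\textbf{if} $v$ is white \textbf{then} visit $v$ with parent $u$;
\end{tabbing}

An iteration of the \textbf{while} loop is called a \emph{round}.
A round is \emph{short} if it takes a snapshot and \emph{long}
otherwise.
The first round after the visit of a root begins with $|X|=1$ and is
therefore short.
Visits do not affect the snapshot, so the innermost loop runs over a
fixed set.

\paragraph{Correctness.}
Consider a root $s$ and let $R$ be the set of vertices that are black
just before $s$ is visited.
By induction over the roots we may assume that $R$ is the vertex set
of the earlier trees and that no edge leads from $R$ to $V\setminus R$.
For $d\ge -1$ let $B_d$ consist of $R$ and all vertices at distance at
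most $d$ from~$s$.
For $d\ge 0$, the layer of depth $d$ that we must produce is
$L_d=B_d\setminus B_{d-1}$.
Since a walk that enters $R$ stays there, we have:
\begin{itemize}
\item[(1)]
If $(u,v)\in E$ and $u\in B_d$, then $v\in B_{d+1}$.
\item[(2)]
If $v_0,\ldots,v_d$ is a shortest path from $s$ to a vertex of $L_d$,
then $v_i\in L_i$ for $i=0,\ldots,d$.
\end{itemize}
Number the rounds for $s$ as $1,2,\ldots$ and treat the visit of $s$ as
round~0.
We claim that round $d$ visits exactly the vertices of $L_d$ and, if
$d\ge 1$, gives them parents in $L_{d-1}$.

This is clear for $d=0$, so let $d\ge 1$ and assume the claim for the
earlier rounds.
Then $B_{d-1}$ is the set of black vertices when round $d$ begins.
If the round enumerates $E_t(A)$, then $1\le t\le d$, and $A$ was taken
immediately after round $d-t$.
At that time the black vertices were those of $B_{d-t}$, and $X$
consisted of the groups that meet $L_{d-t}$.
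Hence
\[
L_{d-t}\subseteq A\subseteq B_{d-t}.
\]
By the first inclusion and~(2), every vertex of $L_d$ is entered by an
edge of $E_t(A)$, and so is visited.
By the second inclusion and~(1), every $(u,v)\in E_t(A)$ has
$u\in B_{d-1}$ and $v\in B_d$.
If $v$ is white, then $v\notin B_{d-1}$ and, by~(1) again,
$u\notin B_{d-2}$.
Thus $v\in L_d$ and $u\in L_{d-1}$, which proves the claim.

The \textbf{while} loop ends after the first round $d$ with
$L_d=\emptyset$, and by~(2) all later layers are empty too.
The tree of $s$ has therefore been output correctly.
The black vertices are now those in $R$ and those reachable from~$s$.
No edge leads from them to a white vertex, which completes the
induction over the roots.

\paragraph{Time.}
Outside of the rounds the algorithm spends $O(n)$ time.
A short round spends $O(1+\deg(u))$ amortized time for each vertex $u$
whose group is in $X$ when the round begins.
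A group is in $X$ at that point only if one of its at most $k$ vertices
was visited in the preceding round (possibly round~0).
Every vertex is visited once, so this happens to each group at most $k$
times in the entire execution.
The short rounds therefore take $O(k(n+m))$ time altogether.

Each long round directly follows a round that visited more than
$n/k^2$ vertices.
Hence the entire execution has fewer than $k^2$ long rounds, and $t$
never exceeds~$k^2$.
By Lemma~\ref{lem:walks}, the long rounds take $O(k^{k^2+3}(n+m))$ time
altogether.
As $k$ is fixed, the running time is $O(n+m)$.

\paragraph{Space.}
We use $n$ bits for the colors, $6N+O(\sqrt n\log n)$ bits for $X$
and~$Y$, $k\lceil n/k^2\rceil\le n/k+k$ bits for~$Z$, and
$2N+O(k^2\log k+\log n)$ bits for Lemma~\ref{lem:walks} and the simple
variables.
For fixed $k$ the sum is
\[
(1+9/k)\,n+O(\sqrt n\log n).
\]
Given $\epsilon>0$, choose $k>9/\epsilon$.
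Then the sum is at most $(1+\epsilon)n$ for all sufficiently large~$n$.
This proves the first statement below.
The second is the main theorem of~\cite{Hag18b} and follows by taking
$\epsilon=1/2$, since $2^3<3^2$ and hence $3/2<\log_2 3$.

\begin{theorem}
\label{thm:main}
For every fixed $\epsilon>0$ there is an algorithm that solves the BFS
problem for directed and undirected graphs with $n$ vertices and $m$
edges using $O(n+m)$ time and $(1+\epsilon)n+O(\log n)$ bits of working
memory.
In particular, $O(n+m)$ time and $n\log_2 3+O((\log n)^2)$ bits suffice.
\end{theorem}

\subsection{A Time-Space Tradeoff}
\label{sec:tradeoff}

The dependence of the running time on $k$ improves if the walks are
followed recursively, as in~\cite{Sav70,BarBRS98}.
Let $2\le k\le\sqrt n$, where $k$ need no longer be constant.
If $P$ is the snapshot or a subset of a class, write $F(P,t,j)$ for the
set of vertices in $C_j$ at which a walk of length $t$ from $P$ ends.
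We can compute $F(P,1,j)$ directly in $O(n+m)$ time, and for $t\ge 2$,
\[
F(P,t,j)=\bigcup_{i=1}^k
F\bigl(F(P,\lfloor t/2\rfloor,i),\lceil t/2\rceil,j\bigr).
\]
For $t\le k^2$ this recursion has depth $O(\log k)$.
Each call with $t\ge 2$ makes $2k$ recursive calls, spends $O(n)$
further time for each of them, and holds a constant number of $N$-bit
vectors and $O(\log n)$-bit integers.
A long round can therefore enumerate $E_t(A)$ in $k^{O(\log k)}(n+m)$
time with $O((N+\log n)\log k)$ bits by reporting, for $j=1,\ldots,k$,
the edges that leave a vertex of $F(A,t-1,j)$.
The rest of Section~\ref{sec:basic} is unchanged.
Because $\sqrt n\log n=O((n\log k)/k)$ in the given range of~$k$, we
obtain the following.

\begin{theorem}
\label{thm:tradeoff}
There is an algorithm that, given a directed or undirected graph with
$n$ vertices and $m$ edges and an integer $k$ with $2\le k\le\sqrt n$,
solves the BFS problem using $k^{O(\log k)}(n+m)$ time and
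$n+O((n\log k)/k)$ bits of working memory.
\end{theorem}

\end{document}
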